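\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Second variation of geodesic length functions]{The second variation
of geodesic length functions\\ from one structure equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Axelsson and Schumacher expressed the second variation of the length of
closed geodesics in a holomorphic family of hyperbolic Riemann surfaces in
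terms of harmonic Beltrami differentials. We give a short, self-contained
proof of their formula, in the corrected form due to Kim, Wan and Zhang. The
unit tangent vectors of the geodesics form a frame of the relative tangent
bundle. In this frame the connection form has a single coefficient, and the
formula follows from its exterior derivative and one integration by parts.
The argument is local along the geodesics and covers conical metrics as well.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}
Much of the function theory of Teichm\"uller space rests on the convexity
properties of geodesic length functions.

Kerckhoff \cite{ke} obtained a proper exhaustion of Teichm\"uller space from
the lengths of a filling system of curves. Wolpert \cite{wo87,wo08} showed
that length functions are convex for the Weil-Petersson metric, and that they
and their logarithms are plurisubharmonic. Estimates for their Levi forms
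enter the work of McMullen \cite{mc} and Yeung \cite{ye}.

Axelsson and Schumacher computed these Levi forms exactly. Let $f:\cX\to S$
be a holomorphic family of compact hyperbolic Riemann surfaces, and let
$\gamma_s\subset\cX_s$ be a differentiable family of closed geodesics, not
necessarily simple, of length $\ell=\ell(\gamma_s)$. Write $A_i$ for the
harmonic Beltrami differential that belongs to $\pt/\pt s^i$, and
$A_{\bar\jmath}$ for the conjugate of $A_j$. The first variation was found in
\cite{as10}:
\[
\frac{\pt\ell}{\pt s^i}=\frac12\int_{\gamma_s}A_i .
\]
The second variation involves two resolvents. One belongs to the complex
Laplacian $\Box$ of the fiber, the other to the covariant derivative $D/dt$
with respect to arc length along the geodesic. The purpose of this note is a
simple proof of the following result.

\begin{theorem*}[{\cite[Theorem 6.2]{as12}, as corrected in \cite{kwz}}]
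In the above situation
\[
\frac{\pt^2\ell}{\pt s^i\pt s^{\bar\jmath}}=\frac12\int_{\gamma_s}
\Big((\Box+1)^{-1}(A_iA_{\bar\jmath})
+\Big(-\frac{D^2}{dt^2}+2\Big)^{-1}(A_i)\cdot A_{\bar\jmath}\Big).
\]
\end{theorem*}

The formula printed in \cite{as12} has the further summand
$\frac1{4\ell}\int_{\gamma_s}A_i\int_{\gamma_s}A_{\bar\jmath}$ on the right.
As Kim, Wan and Zhang pointed out \cite{kwz}, this summand is an error: the
printed formula is false wherever $d\ell\neq0$. Its right-hand side is the
Levi form of $\ell^2$ divided by $2\ell$. Theorem~\ref{th:main} below contains
both identities. The main application is unaffected.

\begin{corollary*}
For an effectively parameterized family, $\ell$ and $\log\ell$ are strictly
plurisubharmonic.
\end{corollary*}

We know of three earlier routes to the theorem. Axelsson and Schumacher
\cite{as12} differentiate the Kodaira-Spencer tensor and the geodesic equation
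with respect to the parameter, and then solve a coupled system of two second
order equations. Kim, Wan and Zhang \cite{kwz} specialize a second variation
formula for the energy of harmonic maps. The shortest route is that of Wolf
\cite{wolf}, who computes the full Weil-Petersson Hessian; it gives the Levi
form because the Weil-Petersson metric is K\"ahler. He uses a second order
expansion of the hyperbolic metric along a Weil-Petersson geodesic, which comes
from harmonic maps, together with the second variation of arc length and the
linearization of the geodesic curvature.

Our proof needs none of these ingredients. Along the geodesics, the unit
tangent vector is a frame of the relative tangent bundle. It has length one
and is parallel along each geodesic, so over a disk its connection form is
\[
\theta=\psi\,ds-\bar\psi\,d\bar s
\]
for a single function $\psi$. We compare two coefficients of $d\theta$ with
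those of the curvature form. The first comparison gives
$\psi=(-D^2/dt^2+2)^{-1}A$. The second, integrated over the geodesic, gives
the theorem. The whole argument consists of Lemmas~\ref{le:fiber} and
\ref{le:frame} and a few lines in Sections~\ref{se:first} and \ref{se:pf}.

Several of the objects are borrowed. Horizontal lifts and the identities of
Lemma~\ref{le:fiber} are due to Siu \cite{siu} and Schumacher
\cite{sch93,sch12}; for the curvature of the relative tangent bundle see also
Wolpert \cite{wo86}. We include the short verification. Up to a factor, our
functions $p,q$ are the functions $w,v$ in the proof of \cite{as12}, and
$\psi$ turns out to be a complex counterpart of the function $U$ of
\cite{wolf}. Moving frames are of course Cartan's method. What appears to be
new is the observation that the structure equation for this particular frame
already contains the second variation.

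\section{Families of hyperbolic Riemann surfaces}\label{se:fam}
Let $f:\cX\to S$ be a proper holomorphic submersion of complex manifolds whose
fibers $\cX_s$ are Riemann surfaces of genus at least two. We use local
holomorphic coordinates $(z,s)$ with $f(z,s)=s$, and the subscripts
$z,\bar z,s,\bar s$ denote partial derivatives. The hyperbolic metrics
$g(z,s)|dz|^2$ depend smoothly on $s$. As in \cite{as12} they are normalized by
\begin{equation}\label{eq:hyp}
h_{z\bar z}=g,\qquad\text{where } h=\log g,
\end{equation}
so that the Gaussian curvature is $-2$, and $\Box=-g^{-1}\pt_z\pt_{\bar z}$.

Both sides of the formula to be proved are sesquilinear forms on the tangent
spaces of $S$, and both are compatible with restricting the family to a
holomorphic disk. By polarization we may therefore take for $S$ a disk with
coordinate $s$. We do so in all proofs.

Under a change of coordinates $z'=z'(z,s)$ with $J=\pt z'/\pt z$ we have
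$h'=h-\log|J|^2$. Hence $\pt\bar\pt h$ is a global form on $\cX$. Completing
the square gives
\begin{equation}\label{eq:split}
\pt\bar\pt h=g\,\delta z\wedge\ol{\delta z}+\varphi\,ds\wedge d\bar s,
\end{equation}
where
\[
a=-h_{s\bar z}/g,\qquad \delta z=dz-a\,ds,\qquad \varphi=h_{s\bar s}-g|a|^2 .
\]
The \emph{horizontal lift} $\pt_s+a\pt_z$ is the unique lift of $\pt_s$ that is
orthogonal to the fibers for this form. Thus it is globally defined, so is the
function $\varphi$, and $\delta z'=J\,\delta z$. The fiberwise
$\bar\pt$-derivative of the lift,
\[
A=a_{\bar z}\,\pt_z\otimes d\bar z ,
\]
represents the Kodaira-Spencer class of $\pt_s$.

\begin{lemma}[cf.\ \cite{siu,sch93,sch12}]\label{le:fiber}
The Beltrami differential $A$ is harmonic, and
\begin{align}
a_z+h_za&=-h_s,\label{eq:div}\\
(\Box+1)\varphi&=|A|^2.\label{eq:phi}
\end{align}
\end{lemma}

\begin{proof}
Applying $\pt_z$ to $ga=-h_{s\bar z}$ gives $(ga)_z=-g_s$, which is
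\eqref{eq:div}. Applying $\pt_{\bar z}$ to \eqref{eq:div} gives
$a_{z\bar z}+h_za_{\bar z}=0$. This is the harmonicity condition
$(ga_{\bar z})_z=0$.

To check \eqref{eq:phi} at a point, choose $z$ with $g=1$ and $g_z=0$ there. At
this point $g_{z\bar z}=1$, $a_z=-h_s$ and $a_{z\bar z}=0$, so that
\[
\varphi_{z\bar z}=g_{s\bar s}-(g|a|^2)_{z\bar z}
=\big(h_{s\bar s}+|h_s|^2\big)-\big(|a|^2+|h_s|^2+|a_{\bar z}|^2\big)
=\varphi-|A|^2.\qedhere
\]
\end{proof}

On a compact fiber $\Box+1$ is invertible, and hence
$\varphi=(\Box+1)^{-1}|A|^2$.

\section{The tangent frame of a family of closed geodesics}\label{se:frame}
We parameterize the geodesics with constant speed by $\tau\in\R/\Z$. This gives
a smooth map $u:S\times\R/\Z\to\cX$ over $S$, whose $z$-coordinate we also call
$u$. A dot stands for $\pt/\pt\tau$. Then
\begin{equation}\label{eq:geo}
g|\dot u|^2=\ell^2,\qquad \ddot u+h_z\dot u^2=0 .
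\end{equation}
Here and below $g,h,a,\varphi$ and their partial derivatives are evaluated at
$(u(s,\tau),s)$.

Since the unit tangent vector is parallel, tensors along $\gamma_s$ can be
regarded as functions of $\tau$. In this way $A$ becomes the function
$A=a_{\bar z}\,\ol{\dot u}/\dot u$, and
\[
\frac{D}{dt}=\frac1\ell\frac{\pt}{\pt\tau},\qquad
\int_{\gamma_s}F=\ell\int_0^1F\,d\tau .
\]
The operator $-D^2/dt^2+2$ multiplies the $k$-th Fourier mode by
$2+(2\pi k/\ell)^2$. It therefore has a self-adjoint inverse, which we denote
by $R$.

We describe the motion of the geodesics by two functions $p,q$ on
$S\times\R/\Z$, defined by
\begin{equation}\label{eq:pq}
u^*\delta z=\dot u\,(d\tau+p\,ds+\bar q\,d\bar s),\qquad\text{that is,}\quad
p=\frac{u_s-a}{\dot u},\quad \bar q=\frac{u_{\bar s}}{\dot u}.
\end{equation}
The connection form of the unit tangent vector $(\dot u/\ell)\pt_z$ is
\begin{equation}\label{eq:theta}
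\theta=d\log(\dot u/\ell)+u^*\pt h .
\end{equation}
A change of coordinates multiplies $\dot u$ and $\delta z$ by $J$ and subtracts
$d\log J$ from $\pt h$. So $p$, $q$ and $\theta$ are globally defined. The two
equations \eqref{eq:geo} give $\theta+\bar\theta=0$ and $\theta(\pt_\tau)=0$.
Consequently there is a function $\psi$ on $S\times\R/\Z$ with
\[
\theta=\psi\,ds-\bar\psi\,d\bar s .
\]

\begin{lemma}\label{le:frame}
Put $m=\ell_s/\ell$. Then
\begin{gather}
\dot p=m+\psi-A,\qquad \dot q=m-\psi,\label{eq:I}\\
\dot\psi=\ell^2(p-q),\qquad
2\re\psi_{\bar s}=\varphi+\ell^2\big(|p|^2-|q|^2\big).\label{eq:II}
\end{gather}
\end{lemma}

\begin{proof}
Evaluating \eqref{eq:theta} on $\pt_s$ and $\pt_{\bar s}$ gives
\[
m+\psi=\frac{\dot u_s}{\dot u}+h_zu_s+h_s,\qquad
\bar m-\bar\psi=\frac{\dot u_{\bar s}}{\dot u}+h_zu_{\bar s}.
\]
By the geodesic equation, $\pt_\tau(w/\dot u)=\dot w/\dot u+h_zw$ for every
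$w$. The choice $w=u_{\bar s}$ gives the equation for $\dot q$. The choice
$w=u_s-a$ gives
\[
\dot p=\frac{\dot u_s}{\dot u}+h_zu_s-(a_z+h_za)-A,
\]
which equals $m+\psi-A$ by \eqref{eq:div}.

Next, \eqref{eq:theta} implies the structure equation
$d\theta=-u^*\pt\bar\pt h$. By \eqref{eq:split} and \eqref{eq:pq} it reads
\[
d(\psi\,ds-\bar\psi\,d\bar s)=
-\ell^2(d\tau+p\,ds+\bar q\,d\bar s)\wedge(d\tau+q\,ds+\bar p\,d\bar s)
-\varphi\,ds\wedge d\bar s .
\]
The coefficients of $d\tau\wedge ds$ and of $ds\wedge d\bar s$ give the two
equations \eqref{eq:II}.
\end{proof}

\section{First variation of the length}\label{se:first}
Integration of \eqref{eq:I} over $\R/\Z$ yields
\begin{equation}\label{eq:mean}
\int_0^1\psi\,d\tau=m,\qquad \int_0^1A\,d\tau=2m .
\end{equation}
The second of these equations is the first variation formula.

\begin{proposition}[\cite{as10}]\label{pr:first}
We have $\pt\ell/\pt s^i=\frac12\int_{\gamma_s}A_i$.
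\end{proposition}

\section{Second variation of the length}\label{se:second}

\begin{theorem}\label{th:main}
For every differentiable family of closed geodesics $\gamma_s$ in a holomorphic
family of compact hyperbolic Riemann surfaces,
\begin{equation}\label{eq:main}
\frac{\pt^2\ell}{\pt s^i\pt s^{\bar\jmath}}=\frac12\int_{\gamma_s}
\Big((\Box+1)^{-1}(A_iA_{\bar\jmath})+R(A_i)\,A_{\bar\jmath}\Big),
\end{equation}
where $R=(-D^2/dt^2+2)^{-1}$. Equivalently,
\begin{multline}\label{eq:square}
\frac1{2\ell}\frac{\pt^2(\ell^2)}{\pt s^i\pt s^{\bar\jmath}}
=\frac12\int_{\gamma_s}
\Big((\Box+1)^{-1}(A_iA_{\bar\jmath})+R(A_i)\,A_{\bar\jmath}\Big)\\
+\frac1{4\ell}\int_{\gamma_s}A_i\int_{\gamma_s}A_{\bar\jmath}.
\end{multline}
\end{theorem}

The two forms are equivalent by Proposition~\ref{pr:first}. The right-hand side
of \eqref{eq:square} is the expression printed in \cite{as12}. Before the
proof, which is given in Section~\ref{se:pf}, we record the resulting estimates
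(cf.\ \cite{as12,kwz}). They are stated for $\dim S=1$, and $\|A\|_0$ denotes
the maximum of $|A|$ on the fiber.

\begin{corollary}\label{co:est}
We have
\[
0\le\frac1{2\ell}\int_{\gamma_s}(\Box+1)^{-1}|A|^2\le(\log\ell)_{s\bar s}
\le\frac{\ell_{s\bar s}}{\ell}\le\frac34\|A\|_0^2,
\]
and the first inequality is strict unless $A$ vanishes on the whole fiber. In
particular, $\ell$ and $\log\ell$ are strictly plurisubharmonic for effectively
parameterized families.
\end{corollary}

\begin{proof}
The eigenvalues of $R$ lie in $(0,\frac12]$, and the constants have eigenvalue
$\frac12$. Hence
\[
\frac{2|\ell_s|^2}{\ell}=\frac1{2\ell}\Big|\int_{\gamma_s}A\Big|^2
\le\int_{\gamma_s}R(A)\,\bar A\le\frac\ell2\|A\|_0^2 .
\]
The maximum principle for \eqref{eq:phi} gives $0\le\varphi\le\|A\|_0^2$, with
$\varphi>0$ unless $A\equiv0$. Now use \eqref{eq:main} and
$(\log\ell)_{s\bar s}=\ell_{s\bar s}/\ell-|\ell_s|^2/\ell^2$.
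\end{proof}

\section{Proof of the second variation formula}\label{se:pf}
Differentiate the first equation of \eqref{eq:II} in $\tau$ and insert
\eqref{eq:I}. This gives $\ell^{-2}\ddot\psi=2\psi-A$, that is,
\[
\psi=R(A).
\]
The same equations give
\[
\ell^2\big(|p|^2-|q|^2\big)=\re\big(\dot\psi\,(\bar p+\bar q)\big),\qquad
\dot p+\dot q=2m-A .
\]
We now integrate the second equation of \eqref{eq:II} over $\R/\Z$. By
\eqref{eq:mean}, its left-hand side contributes $2\re m_{\bar s}$, and
$m_{\bar s}=(\log\ell)_{s\bar s}$ is real. On the right we integrate by parts:
\[
2m_{\bar s}=\int_0^1\varphi\,d\tau+\re\int_0^1\psi\,(\bar A-2\bar m)\,d\tau
=\int_0^1\big(\varphi+R(A)\,\bar A\big)\,d\tau-2|m|^2 .
\]
The last step uses \eqref{eq:mean} again, and the self-adjointness of $R$.
Since $m_{\bar s}+|m|^2=\ell_{s\bar s}/\ell$, we arrive at
\begin{equation}\label{eq:local}
\ell_{s\bar s}=\frac12\int_{\gamma_s}\big(\varphi+R(A)\,\bar A\big).
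\end{equation}
Together with $\varphi=(\Box+1)^{-1}|A|^2$ this proves
Theorem~\ref{th:main}.\qed

\section{Noncompact fibers and conical metrics}\label{se:cone}
In the proof, compactness of the fibers served only to solve \eqref{eq:phi} for
$\varphi$. Thus \eqref{eq:local} holds for every holomorphic submersion with a
smooth family of fiber metrics that satisfy \eqref{eq:hyp}.

This allows a direct check of the constants. For $x=\re s>0$ and $y=\im z$,
consider the annuli $\{|y|<\pi x/2\}/\Z$ with $g=1/(2x^2\cos^2(y/x))$. The
geodesic $y=0$ has length $\ell=1/(\sqrt2\,x)$, and along it $A=-1/x$ and
$\varphi=1/(2x^2)$. Both sides of \eqref{eq:local} equal $\ell/(2x^2)$. With
the additional summand, the right-hand side would be $3\ell/(4x^2)$.

Finally, consider a holomorphic family of compact Riemann surfaces with marked
points, equipped with hyperbolic metrics of fixed cone angles in $(0,2\pi)$ at
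these points. Assume that the geodesics avoid the cone points. We use the
following results of Schumacher and Trapani \cite[Sections 2, 4 and 5]{st}.
Away from the cone points the metrics are smooth in $(z,s)$; the form $A$ is
the harmonic representative of the Kodaira-Spencer class; and on each compact
fiber $\varphi$ lies in a Sobolev space $W^{2,r}$ with $r>1$, so it is bounded.

Equation \eqref{eq:phi} has no other bounded solution. Indeed, the difference
$F$ of two such solutions satisfies $(|F|^2)_{z\bar z}\ge2g|F|^2$. So $|F|^2$
is bounded and subharmonic, extends across the cone points, and is constant;
the same inequality then forces $F=0$. If $(\Box+1)^{-1}$ is understood to
select the bounded solution, Theorem~\ref{th:main} therefore holds for these
families as well.

\end{document}
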